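# Mean-field Behavior and Droplet Formation in the Microcanonical Blume–Emery–Griffiths Model with Slowly Decaying Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite range Blume–Emery–Griffiths model has different canonical and microcanonical phase diagrams, and it was proposed that both survive unchanged for periodic systems with interactions $r^{-\alpha}$, $\alpha<d$. We study the global stability of the homogeneous microcanonical states. We prove that they are the only entropy maxima, for all couplings and throughout the positive temperature range, whenever the second eigenvalue of the interaction is at most $30/31$ of the first. In one dimension the mean-field diagram is exact up to a threshold $\alpha_*$ and fails beyond it, with $0.98\le\alpha_*\le0.997$. For $\alpha$ close to 1 we find the state that replaces the homogeneous one. It is a single droplet, whose entropy is obtained explicitly to first order in $1-\alpha$, and it appears and disappears through two temperature jumps of asymptotically equal size.

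## 1 Introduction

A lattice system with couplings $r^{-\alpha}$, $\alpha<d$, remains non-additive after the Kac rescaling. Splitting it into two phases costs an energy proportional to its volume. This cost allows a non-concave entropy, and with it the inequivalence of ensembles.

The cost depends on $\alpha$, however. Take a ring whose couplings add up to $J$ at each site, and give one half of it the magnetization $m$. The interaction energy per spin is $-Jm^2/[4(2-\alpha)]$, which tends to the additive value as $\alpha\to1$. One must therefore ask for which $\alpha$ the cost is large enough to prevent phase separation.

Barré, Mukamel and Ruffo [1] solved the infinite range Blume–Capel version of the Blume–Emery–Griffiths (BEG) model [2] in both ensembles. They found distinct tricritical points, negative specific heat and temperature jumps. They also concluded that the same phase diagrams hold in periodic systems for all $\alpha<d$, noting that their argument was local and did not exclude a heterogeneous entropy maximum. The infinite range model was studied further in [3,4].

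The closest later work is that of Mori [5,6]. He proved that the microcanonical entropy lies between the mean-field entropy and its concave envelope, and showed that mean-field theory can fail where these differ. He gave a necessary and a sufficient condition for its validity and applied them to two Potts models.

Mori's sufficient condition for all energies is $U_{\max}\le\beta_{\rm conv}/\bar\beta$. Here $U_{\max}$ is the second eigenvalue of the normalized interaction, $\beta_{\rm conv}$ is the inverse temperature at which the mean-field free energy loses convexity, and $\bar\beta$ is the largest inverse temperature in the coexistence interval. In the BEG model $\beta_{\rm conv}\le4/J$, while $\bar\beta$ diverges at the zero temperature end of the transition line. The condition therefore gives no $\alpha>0$ for which the whole diagram is preserved.

In the present paper we show that the whole diagram is preserved on at least 98% of the long-range interval in one dimension, and that it is not preserved on all of it. We also describe the new states that appear when $\alpha$ is close to 1.

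Sec. 2 defines the model and states the global stability result. It is proved in Secs. 3–5, by a second variation argument applied to two-phase states. The threshold exponent is studied in Sec. 6 and the droplet phase in Sec. 7. Conclusions are drawn in Sec. 8. All decimal numbers in the proofs are values of the elementary expressions displayed; no simulation is involved.

## 2 The model with slowly decaying interactions

We consider spins $S_i=0,\pm1$ on a periodic cubic lattice, with

$$H=\Delta\sum_iS_i^2-\frac12\sum_{i\ne j}J_{ij}S_iS_j,\qquad J_{ij}\propto r_{ij}^{-\alpha},\qquad \sum_jJ_{ij}=J>0,$$

where $r_{ij}$ is the shortest distance. We set $k_B=1$ and $\nu=d-\alpha$.

A macroscopic state is a profile $p(x)=(p_+,p_0,p_-)$ of spin probabilities on the unit torus. Put $m=p_+-p_-$, $q=p_++p_-$ and $s(p)=-\sum_\sigma p_\sigma\ln p_\sigma$. Let $U$ denote both the kernel proportional to $|x|^{-\alpha}$ with $\int U=1$ and the operator of convolution with it. The entropy and energy per spin are

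$$S[p]=\int s(p),\qquad \mathcal H[p]=\Delta\int q-\frac J2\int m\,Um .$$

Our starting point is the standard coarse-grained expression [1,6,7] for the microcanonical entropy in the thermodynamic limit,

$$s_\alpha(\epsilon)=\max\{S[p]:\mathcal H[p]\le\epsilon\},\qquad \min(0,\Delta-J/2)<\epsilon<2\Delta/3 .\tag{1}$$

This range of energies is the positive temperature range. Maximizers exist because $U$ is compact and $S$ is concave. They always saturate the constraint, since mixing a profile with $(\frac13,\frac13,\frac13)$ raises its entropy. Restricting (1) to constant profiles gives the mean-field entropy $s_{MF}(\epsilon)$.

Let $U_n$ be the Fourier coefficients of $U$, and $U_{\max}=\sup_{n\ne0}U_n$.

**Result 1.** *If $U_{\max}\le30/31$, then for all $J$, $\Delta$ and $\epsilon$ every maximizer of (1) is constant. In particular $s_\alpha=s_{MF}$, and the microcanonical phase diagram is that of the infinite range model. The hypothesis holds for $\alpha\le0.98$ in $d=1$, for $\alpha\le1.89$ in $d=2$, and for $\alpha\le2.73$ in $d=3$.*

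The proof works for any even, non-negative kernel of unit integral. Let us first check the stated ranges of $\alpha$.

In $d=1$ one has $U(x)=\nu|2x|^{\nu-1}$, and

$$U_n=\nu\int_0^1y^{\nu-1}\cos(\pi ny)\,dy=\frac{\nu(1-\nu)}{(\pi n)^\nu}\int_0^{\pi n}y^{\nu-2}\sin y\,dy .$$

The last integral is an alternating sum of decreasing terms, so $0\le U_n\le U_1$. The first expression shows that $U_1$ decreases with $\nu$. At $\nu=0.02$ the cosine series gives

$$1-U_1\ge\nu\sum_{j=1}^4\frac{(-1)^{j+1}\pi^{2j}}{(2j)!\,(2j+\nu)}>0.0325>\frac1{31}.$$

In any dimension $1-U_{\max}\ge\min U$. Enclosing the cube in a ball gives $\min U\ge\nu/[\,|\mathbb S^{d-1}|(\sqrt d/2)^d\,]$. This equals $\nu/\pi$ in $d=2$ and exceeds $\nu/8.17$ in $d=3$, which yields the other two ranges.

## 3 Reduction to two coexisting phases

Following Mori [5], we replace all eigenvalues with $n\ne0$ by their upper bound $\lambda=30/31$. Let $\mu$ be the distribution of the values of $p(x)$, and $\langle\cdot\rangle$ the average over $\mu$. Then

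$$\mathcal H[p]\ge\tilde{\mathcal H}(\mu)=\Delta\langle q\rangle-\frac J2\left[\lambda\langle m^2\rangle+(1-\lambda)\langle m\rangle^2\right],$$

with equality for constant profiles. It is thus enough to prove that every probability measure maximizing $\langle s\rangle$ under $\tilde{\mathcal H}\le\epsilon$ is a point mass.

Let $\mu$ be such a measure and $\bar m=\langle m\rangle$. The constraint is again saturated. If $m$ took both signs, replacing it by $|m|$ would lower the energy at fixed entropy, which is impossible. So we may assume $m\ge0$.

Since $\tilde{\mathcal H}$ is concave in $\mu$, the measure $\mu$ also maximizes $\langle s\rangle$ under the linearized constraint. This constraint bounds the average of

$$\omega(p)=\Delta q-\tfrac12J\lambda m^2-J(1-\lambda)\bar m\,m .$$

The function $\omega$ is concave and is not affine on any edge of the simplex, so it is minimal only at vertices. As $\langle s\rangle>0$, we have $\langle\omega\rangle>\min\omega$, and a Lagrange multiplier $\beta\geq0$ exists. It is positive because $\epsilon<2\Delta/3$. Hence $\mu$ is carried by the global maxima of

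$$\Phi(p)=s(p)-\beta\Delta q+\tfrac12bm^2+hm,\qquad b=\beta J\lambda,\quad h=\beta J(1-\lambda)\bar m\ge0 .\tag{2}$$

These are the equilibrium phases of a mean-field BEG model in a field. They satisfy $p_\sigma\propto\exp(-\beta\Delta\sigma^2+y\sigma)$, with $y=bm+h$ and

$$m=G(y)=\frac{a\sinh y}{1+a\cosh y},\qquad a=2e^{-\beta\Delta}.$$

For $y>0$, $G''$ has the sign of $1-2a^2-a\cosh y$, so it vanishes at most once (see also [3]). There are therefore at most three stationary points with $m\ge0$, and at most two maxima.

Suppose from now on that $\mu$ is not a point mass. It then gives weights $\phi_1,\phi_2>0$ to two global maxima $p_1,p_2$ of $\Phi$, with $0\le m_1<m_2$. Define

$$u=\frac{s(p_1)-s(p_2)}{m_2-m_1}.$$

Call a vector $v=(v_+,v_0,v_-)$ a *direction* if $\sum v_\sigma=0$ and $v_+-v_-=1$. Put

$$I_j(v)=\sum_\sigma v_\sigma^2/p_{j\sigma},\qquad \rho_j(v)=\sum_\sigma v_\sigma\ln p_{j\sigma}.$$

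Since $p_j$ maximizes $\Phi$, we have $I_j\ge b$.

**Instability criterion.** *There cannot exist directions $v_1,v_2$ such that*

$$30\,u^2\left(\frac{I_j(v_j)}b-1\right)<\left(\rho_j(v_j)-u\right)^2,\qquad j=1,2.\tag{3}$$

Indeed, suppose that (3) holds, so that $\rho_j\ne u$. Transfer weight from $p_1$ to $p_2$ at rate $\tau$, and move $p_j$ at velocity $\eta_jv_j$, where

$$\eta_j=\frac u{\rho_j-u},\qquad \tau(m_2-m_1)=-\sum_j\frac{\phi_j\rho_j}{\rho_j-u}.$$

The first derivative of $\langle s\rangle$ is $-u\tau(m_2-m_1)-\sum\phi_j\eta_j\rho_j=0$. That of $\langle m\rangle$ is $\tau(m_2-m_1)+\sum\phi_j\eta_j=-1$. Up to a constant,

$$\langle s\rangle-\beta\tilde{\mathcal H}=\langle\Phi\rangle+\frac b{60}(\langle m\rangle-\bar m)^2 .$$

As $\Phi(p_1)=\Phi(p_2)$, the second derivative of this quantity is

$$\frac b{30}-\sum_j\phi_j(I_j-b)\eta_j^2,$$

which is positive by (3).

In the variables $(\phi_2,p_1,p_2)$ we have $\nabla\langle s\rangle=\beta\nabla\tilde{\mathcal H}$. This gradient is not zero, since the $p_j$ cannot both equal $(\frac13,\frac13,\frac13)$. The variation is thus tangent to a regular energy surface, and the second order condition for a constrained maximum is violated. This proves the criterion.

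It remains to find directions satisfying (3) for every coexisting pair.

## 4 Coexisting phases of the mean-field model in a field

Set $t=b(m_2-m_1)/2$, $c=(m_1+m_2)/2$ and $E=e^t$. At a stationary point $\Phi=\ln(1+a\cosh y)-bm^2/2$. The equality $\Phi(p_1)=\Phi(p_2)$ therefore gives

$$p_{2\sigma}=r_\sigma e^{t(\sigma-c)},\qquad p_{1\sigma}=r_\sigma e^{-t(\sigma-c)},\qquad r_\sigma=\sqrt{p_{1\sigma}p_{2\sigma}} .\tag{4}$$

Let $z_\sigma=t|\sigma-c|$, so that $z_0=tc$ and $z_\pm=t\mp z_0$. By (4) and normalization,

$$p_2-p_1=D\,(1,\,-(1-\theta),\,-\theta)$$

for some $D>0$ and $0<\theta<1$. Thus $m_2-m_1=D(1+\theta)$ and $b=2t/[D(1+\theta)]$.

We have $p_{1\sigma}+p_{2\sigma}=|p_{2\sigma}-p_{1\sigma}|\coth z_\sigma$. The identity $\sum_\sigma(p_{1\sigma}+p_{2\sigma})(\sigma-c)=0$ then becomes

$$\theta=\frac{g(z_+)-g(z_0)}{g(z_-)-g(z_0)},\qquad g(z)=z\coth z .\tag{5}$$

In particular $z_0<z_+$.

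Define $X=r_0/r_+$ and $\ell=\ln(r_0/r_-)$. From $|p_{2\sigma}-p_{1\sigma}|=2r_\sigma\sinh z_\sigma$ and $\sinh z_--\sinh z_+=2\cosh t\sinh z_0$ we get

$$X=(1-\theta)\frac{\sinh z_+}{\sinh z_0},\qquad \theta e^\ell=X+2(1-\theta)\cosh t .\tag{6}$$

By (4) and the definition of $c$, $s(p_1)-s(p_2)=\sum(p_{2\sigma}-p_{1\sigma})\ln r_\sigma$. That is,

$$(1+\theta)u=\theta\ell-\ln X=\theta\ln\frac{X+2(1-\theta)\cosh t}{\theta}-\ln X .\tag{7}$$

The right-hand side decreases with $X$ and increases with $t$. Finally, $m_1\ge0$ means

$$e^\ell\ge XE^2.\tag{8}$$

### Bounds on $c$ and $X$

Put $k=(1-\theta)/(1+\theta)$ and $\kappa=11/4$. We show that

$$k\le2c\le k+\frac{t^2}{25},\tag{9}$$

$$1+\kappa\theta\le X\le(1+3\theta)\exp\frac{t^2\theta}{3(1+\theta)}.\tag{10}$$

Insert $g(z)=1+\sum_{n\ge1}2z^2/(z^2+\pi^2n^2)$ into (5). The ratio of the $n$-th terms of numerator and denominator is

$$\theta_0\,\frac{z_-^2+\pi^2n^2}{z_+^2+\pi^2n^2},\qquad\theta_0=\frac{1-2c}{1+2c}.$$

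Hence $\theta_0\le\theta\le\theta_0(1+4ct^2/\pi^2)$. It follows that

$$0\le2c-k=\frac{2(\theta-\theta_0)}{(1+\theta)(1+\theta_0)}\le\frac{2c(1-4c^2)t^2}{\pi^2}\le\frac{2t^2}{3\sqrt3\,\pi^2}<\frac{t^2}{25},$$

which is (9).

From $2c\ge k$ we obtain $z_+/z_0\le(1+3\theta)/(1-\theta)$ and $z_+^2-z_0^2\le2t^2\theta/(1+\theta)$. The derivative of $\ln(\sinh z/z)$ is at most $z/3$, so the upper bound in (10) follows from (6).

For the lower bound we use the concavity of $g'$. Indeed $g''=2(z\cosh z-\sinh z)/\sinh^3z$ is decreasing, because the ratios of the Taylor coefficients of its numerator and denominator, $16n/(3^{2n+1}-3)$, decrease with $n$.

The interval $[z_0,z_+]$ has center $t/2$. The interval $[z_+,z_-]$ has center $t$ and half-length $z_0<t/2$. Therefore

$$\frac{g(z_+)-g(z_0)}{z_+-z_0}\le g'(t/2),\qquad\frac{g(z_-)-g(z_+)}{2z_0}\ge\frac{g(3t/2)-g(t/2)}t .$$

Also $\sinh z_+-\sinh z_0\ge(z_+-z_0)\cosh(t/2)$, and $z/\sinh z$ is decreasing. By (5) and (6),

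$$1+\frac{X-1}\theta=\frac{g(z_-)-g(z_+)}{g(z_+)-g(z_0)}\,\frac{\sinh z_+-\sinh z_0}{\sinh z_0}\ge\frac{g(3t/2)-g(t/2)}{g'(t/2)\tanh(t/2)}=\frac{2t\sinh^2t}{(2\cosh t+1)(\sinh t-t)}.$$

We need the last ratio to be at least $15/4$. Its numerator minus $15/4$ times its denominator is $\sum_{n\ge1}c_nt^{2n+1}/(2n+1)!$, where

$$c_n=(2n-\tfrac{13}2)4^n+\tfrac{15}4(4n+1).$$

The first four coefficients are $\frac34,-\frac{25}4,\frac{67}4,\frac{1791}4$, and the rest are positive. Using $t^4\ge6t^2-9$ and $t^6\ge27t^2-54$, the first four terms add up to at least $t^3(0.028+0.001t^2)>0$. This proves (10).

### Bounds on $u$

The function $\theta\ln(1+3/\theta)-\ln(1+3\theta)$ vanishes at $\theta=0$ and $\theta=1$. Its second derivative has the sign of $(\theta-1)^3$, so it is non-negative in between. With (7) and (10) this gives

$$-\frac{t^2\theta}{3(1+\theta)^2}\le u\le\frac{F(\theta,t)}{1+\theta},\tag{11}$$

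$$F(\theta,t)=\theta\ln\frac{1+\kappa\theta+2(1-\theta)\cosh t}\theta-\ln(1+\kappa\theta).$$

*The range $t\le1.2$.* Since $2\cosh1.2>\kappa$, we have $\partial_\theta^2F(\theta,1.2)\le-1/\theta+\kappa/(4\theta)<0$. At $\theta=0.27$ one finds $F=0.19737\ldots$ and $\partial_\theta F=0.1559\ldots$. The tangent line there gives $F(\theta,1.2)<0.156(1+\theta)$. The lower bound in (11) is at least $-t^2/12$. Hence

$$|u|\le0.156\qquad(t\le1.2).\tag{12}$$

*The range $t\ge1.2$.* Equations (6), (8) and (10) imply $2(1-\theta)\cosh t\ge(1+\kappa\theta)(\theta E^2-1)$ whenever $\theta E^2\ge1$. This fails at $\theta=1/(E+0.8)$, because $1.95E^2-5.19E-3.44>0$ for $E\ge3.32$. By monotonicity it fails for all larger $\theta$. Thus

$$\theta<\frac1{E+0.8}<0.243,\qquad\frac{t\theta}{1+\theta}\le\frac14,\qquad\frac{t^2\theta}{1+\theta}\le0.46 .\tag{13}$$

The second bound follows from $e^t+1.8\ge4t$. For the third, $t^2/(e^t+1.8)$ is maximal where $(t-2)e^t=3.6$. There $t>2.34$, and the value is $2te^{-t}<0.46$. In particular $u\ge-0.154$ and $X<2.02$.

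By (13), $2\cosh t\le1/\theta-0.49$, so that

$$e^\ell\le\theta^{-2}\,[1+\theta(X-1.49+0.49\theta)].\tag{14}$$

Using the same bound on $\cosh t$ in $F$, we get

$$F(\theta,t)\le\tilde F(\theta)=-2\theta\ln\theta-0.49\theta^2+3.24\theta^3-\ln(1+\kappa\theta).$$

On $(0,0.243]$ we have $\tilde F''\le-1.31/\theta+3.75<0$. Moreover $\tilde F(0.12)=0.2222\ldots$ and $\tilde F'(0.12)=0.1952\ldots$. The tangent line gives $\tilde F<0.2(1+\theta)$. For $t\ge4$ we use instead $\tilde F\le-2\theta\ln\theta\le2te^{-t}$.

Near $t=1.2$ we use $\ln(1+x)\le x$, which gives

$$\frac{F(\theta,t)-F(\theta,1.2)}{1+\theta}\le\frac{2\theta(1-\theta)}{4.4(1+\theta)}(\cosh t-\cosh1.2).$$

Together with the lower bound in (11), these estimates yield

$$|u|\le\begin{cases}0.156+0.07(\cosh t-\cosh1.2),&1.2\le t\le1.5,\\ 0.2,&t\ge1.2,\\ t^2e^{-t}/2,&t\ge4.\end{cases}\tag{15}$$

Lastly, (14) and $X<2.02$ give, for $t\ge1.2$,

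$$w:=u+\ln X=\frac{\theta(\ell+\ln X)}{1+\theta}\le\frac{\theta(0.85-2\ln\theta)}{1+\theta}<0.72,\tag{16}$$

since the last function of $\theta$ increases on $(0,0.243]$.

## 5 Instability of the two-phase states

We use two directions. The first is the chord $v=(p_2-p_1)/(m_2-m_1)$. For it, (4) gives $\rho_2-u=t$, $\rho_1-u=-t$, and

$$\frac{I_1}b=\frac{\sinh t}t\,e^{-2tc}(\cosh t+k\sinh t),\qquad\frac{I_2}b=\frac{\sinh t}t\,e^{2tc}(\cosh t-k\sinh t).\tag{17}$$

**Both phases, $t\le1.2$.** Hoeffding's lemma gives $\cosh t\pm k\sinh t\le e^{\pm kt+t^2/2}$. With (9),

$$\frac{I_j/b-1}{t^2}\le\frac1{t^2}\left(\frac{\sinh t}t\,e^{t^2/2+t^3/25}-1\right)\le1.23 .$$

The middle expression is a power series with non-negative coefficients, so it suffices to evaluate it at $t=1.2$. Since $30\times0.156^2\times1.23<0.9$, condition (3) holds.

**Phase 1, $t\ge1.2$.** We use the chord again. By (9), (13) and (17),

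$$\frac{I_1}b\le e^{(1-k)t}\,\frac{\sinh t}t\le1.65\,\frac{\sinh t}t .$$

The function $(1.65\sinh t/t-1)/t^2$ is convex, and is below $0.75$ at $t=1.2$ and at $t=4$. As $30\times0.2^2\times0.75=0.9$, condition (3) holds on $[1.2,4]$. For $t\ge4$, (15) gives

$$30u^2\,\frac{\sinh t}t\le3.75\,t^3e^{-t}<4.4,\tag{18}$$

and $1.65\times4.4<t^2$.

**Phase 2, $t\ge1.2$.** Here we take $v=(1,-1,0)$. By (4) and (6),

$$\frac{p_{2+}}{p_{20}}=\frac EX,\qquad p_{20}=D\,\frac{X+(1-\theta)/E}{2\sinh t}.$$

Therefore $\rho_2-u=t-w$, and

$$\frac{I_2}b=\frac{\sinh t}t\,\frac{(1+\theta)(X+E)}{XE+1-\theta}\le\frac{\sinh t}t .$$

The inequality follows from $X\ge1+\kappa\theta$ and $(\kappa-1)E\ge2+\kappa+\kappa\theta$. By (16) it is enough to check that

$$\sqrt{30}\,|u|\,R(t)<t-0.72,\qquad R(t)=(\sinh t/t-1)^{1/2}.$$

The function $R$ is increasing and convex, being the Euclidean norm of the sequence $t^n/\sqrt{(2n+1)!}$, $n\ge1$. Insert the first bound of (15) on $[1.2,1.5]$ and the second on $[1.5,4]$. The left-hand side is then convex on each interval, so only the endpoints matter:

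| interval | left side at the endpoints | right side at the endpoints |
|---|---|---|
| $[1.2,\,1.5]$ | $<0.44,\ \ <0.69$ | $0.48,\ \ 0.78$ |
| $[1.5,\,4]$ | $<0.71,\ \ <2.65$ | $0.78,\ \ 3.28$ |

For $t\ge4$ the inequality follows from (18), since $4.4<3.28^2$.

Thus (3) can be satisfied for every coexisting pair. This contradicts the instability criterion, so $\mu$ is a point mass. Result 1 is proved.

## 6 The threshold exponent in one dimension

From now on $d=1$.

**Result 2.** *There is an exponent $\alpha_*$, with $0.98\le\alpha_*\le0.997$, having the following properties. For $\alpha<\alpha_*$ all maximizers of (1) are constant, whatever the parameters. For $\alpha_*<\alpha<1$ there are parameters for which $s_\alpha>s_{MF}$, so that no maximizer is constant.*

We use the rearrangement inequality on the circle [8]: if $f\ge0$ and $U$ is a non-increasing function of distance, then $\int f\,Uf$ does not decrease when $f$ is replaced by its symmetric decreasing rearrangement. By concavity of $s$, in a maximizer $q$ is a function of $m$. So every maximizer can be rearranged into one with $m\ge0$ symmetric decreasing. A non-constant maximizer stays non-constant, because $m$ cannot take both signs (see Sec. 3).

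For such a profile, $\int m(x)m(x+r)\,dx$ is non-increasing on $0\le r\le1/2$. It is non-constant unless $m$ is constant. The kernel gives the weight $(2r)^\nu$ to distances below $r$, and this weight increases with $\alpha$. Hence increasing $\alpha$ lowers the energy of the profile, strictly so if it is not constant.

It follows that $s_\alpha(\epsilon)$ is non-decreasing in $\alpha$. Moreover, a non-constant maximizer at $\alpha$ implies $s_{\alpha'}>s_{MF}$ for all $\alpha'>\alpha$. This proves the existence of $\alpha_*$, and Result 1 gives $\alpha_*\ge0.98$.

For the upper bound we exhibit a heterogeneous state. We take $\Delta=1$ and $K=J/2$ from here on, and choose $K=1.04$, $\epsilon=0.17$, $\alpha=0.997$.

**A heterogeneous profile.** Put $p=(0.7938,\,0.2054,\,0.0008)$ on one half of the ring and $p=(0.09872,\,0.80256,\,0.09872)$ on the other. The energy is

$$\frac12\left(0.7946+0.19744-\frac{1.04\times0.793^2}{1.003}\right)=0.169996\ldots<0.17 .$$

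The two halves have entropies $0.514118\ldots$ and $0.633687\ldots$. Hence $s_\alpha(0.17)>0.57390$.

**The homogeneous states.** These have $q=0.17+1.04m^2$. For $m\ge0$, the condition $q\ge m$ leaves only $m\le0.221$ or $m\ge0.74$.

In the first range put $r=m/q$. Then

$$\frac{ds}{dm}=-\operatorname{artanh}r+2Kqr\left[\ln\frac{2(1-q)}q-\frac12\ln(1-r^2)\right].$$

Here $q\le0.221$, so $2Kq<2/3$ and $2Kq\ln[2(1-q)/q]<1$. Since $\operatorname{artanh}r\ge r-\frac r3\ln(1-r^2)$, the derivative is non-positive. The entropy is therefore at most its value at $m=0$, which is $0.57372\ldots$.

In the second range take $\beta=1.98$ and use

$$s\le\beta\epsilon+\Lambda(m),\qquad\Lambda(m)=\max_q(s-\beta q)+\beta Km^2 .$$

With $m=G(y)$ we have

$$\Lambda=\ln(1+a\cosh y)-ym+\beta Km^2,\qquad\Lambda'=2\beta Km-y,\qquad\Lambda''=2\beta K-\frac1{G'(y)} .$$

The maximizing state satisfies $p_+p_-=e^{-2\beta}p_0^2$. For $m\ge0.74$ this gives $p_-<0.0018$, so $G'=m(1-m)+2p_-<0.2$ and $\Lambda''<-0.88$.

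At $y=3.07$ one finds $m=0.745566\ldots$, $\Lambda=0.237210\ldots$ and $\Lambda'=0.00054\ldots$. Thus $\Lambda<0.237212$ on the whole range, and $s<0.57382$.

Altogether $s_{MF}(0.17)<0.57382<0.57390<s_\alpha(0.17)$, which proves Result 2.

## 7 Droplets and temperature jumps

We now let $\nu=1-\alpha$ tend to zero, at a fixed point $(K,\beta_c)$ of the canonical first order line, with $K>1$. Write $e(p)=q-Km^2$ and

$$W(p)=F_c-s(p)+\beta_ce(p),$$

where the constant $F_c$ is chosen so that $\min W=0$.

By Theorem 3.2 of [3], $W$ vanishes at exactly three points. These are a paramagnetic state $p^P$, a ferromagnetic state $p^F$ with magnetization $m_*>0$, and the mirror image of $p^F$. The minima are non-degenerate: the equation $G'=1/(2\beta_cK)$ has at most two roots in $y\ge0$, and they lie strictly between the three stationary points.

Let $\epsilon_P$ and $\epsilon_F$ be the energies of the two phases. Equation (9), applied with $h=0$, gives $q^F-q^P=km_*\le m_*^2$. So the latent heat satisfies

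$$L=\epsilon_P-\epsilon_F\ge(K-1)m_*^2>0 .$$

On $[\epsilon_F,\epsilon_P]$ the concave envelope of $s_{MF}$ is $s^{**}(\epsilon)=F_c+\beta_c\epsilon$. Let $M_i$ be the Hessian of $W$ at $p^i$. Then $C_i=\nabla e\cdot M_i^{-1}\nabla e>0$ is the value of $-d\epsilon/d\beta$ in that phase. Define

$$\gamma=\beta_cKm_*^2,\qquad P(\phi)=\hat\phi\ln\frac{\mathrm e}{2\hat\phi},\qquad\hat\phi=\min(\phi,1-\phi).$$

**Result 3.** *(a) Let $\epsilon=\phi\epsilon_F+(1-\phi)\epsilon_P$ with $0<\phi<1$ fixed. Then*

$$s_\alpha(\epsilon)=s^{**}(\epsilon)-\nu\gamma P(\phi)+O(\nu^2).\tag{19}$$

*The symmetric decreasing maximizers are within $O(\nu)$, in $L^2$, of a profile equal to $p^F$ on an arc of length $\phi+O(\nu)$ and to $p^P$ elsewhere.*

*(b) For small $\nu$ there are two energies,*

$$\epsilon_P-\frac{\gamma C_P}L\,\nu\ln\frac1\nu+O(\nu)\qquad\text{and}\qquad\epsilon_F+\frac{\gamma C_F}L\,\nu\ln\frac1\nu+O(\nu),$$

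*at each of which two maximizers coexist. In one of them the minority phase occupies a fraction $o(\nu)$ of the ring. In the other it occupies a fraction $2\gamma C_i\nu/L^2+o(\nu)$, where $i$ is the majority phase. At both energies the inverse temperatures of the two maximizers differ by*

$$\frac{2\gamma}L\,\nu+o(\nu).\tag{20}$$

Since $P$ is strictly concave, the leading correction in (19) is strictly convex across the whole coexistence interval, which corresponds to negative specific heat. Part (b) also applies between the two tricritical points, where the infinite range model has no temperature jump [1].

The function $P$ is an analogue on the ring of the 0-fractional perimeter of an interval [9]. The competition behind (b), between a droplet and a supersaturated background, is the one studied for finite short-range systems in [10]. Here it survives the thermodynamic limit.

### The cost of a droplet

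Let $Q[m]=\int m(1-U)m\ge0$. A profile of energy $\epsilon$ satisfies

$$\epsilon=\int e(p)+KQ[m],\qquad s^{**}(\epsilon)-S[p]=\int W(p)+\beta_cKQ[m].\tag{21}$$

We call the last quantity the *deficit*. For an arc $A$ of length $\phi$,

$$Q[1_A]=\hat\phi\left(1-\frac{(2\hat\phi)^\nu}{1+\nu}\right)=\nu P(\phi)+O\!\left(\nu^2\hat\phi\ln^2\frac{\mathrm e}{\hat\phi}\right),\tag{22}$$

$$\|(1-U)1_A\|=O\!\left(\nu\,\hat\phi^{1/2}\ln\frac{\mathrm e}{\hat\phi}\right),\tag{23}$$

where $\|\cdot\|$ is the $L^2$ norm. To see (23), note that at distance $r$ from the ends of the arc, $|(1-U)1_A|\le1-(2r)^\nu\le\nu\ln(1/2r)$. Outside the shorter arc it is also at most $\nu\hat\phi/(2r)$.

Given a symmetric decreasing maximizer, let $A=\{m>m_*/2\}$. Write $p=p^F+f$ on $A$ and $p=p^P+f$ off $A$. Non-degeneracy gives $W(p)\ge c_0|f|^2$ with $c_0>0$. Expanding the non-negative form $Q$ gives

$$Q[m]\ge m_*^2Q[1_A]-O\big(\|(1-U)1_A\|\,\|f\|\big).\tag{24}$$

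### Inside the coexistence interval

A step profile with values $p^F$ and $p^P$ has energy $\epsilon$ for some arc length $\phi+O(\nu)$. By (21) and (22) its deficit is $\nu\gamma P(\phi)+O(\nu^2)$.

A maximizer has no larger deficit, so $Q[m]$ and $\|f\|^2$ are $O(\nu)$. The energy identity then gives $|A|=\phi+O(\|f\|+\nu)$. By (22)–(24) its deficit is at least

$$c_0\|f\|^2+\nu\gamma P(\phi)-O(\nu\|f\|+\nu^2).$$

Comparing the two bounds yields $\|f\|=O(\nu)$, and part (a) follows.

### Near the ends of the interval

We treat the paramagnetic end, writing $C=C_P$ and $M=M_P$. The other end is handled in the same way, exchanging the two phases and reversing the signs of energy differences.

Put $\zeta=\nu\ln(1/\nu)$ and

$$\epsilon=\epsilon_P-x,\qquad x=\frac{\gamma C}L\,\nu\left(\ln\frac1\nu+\xi\right),$$

with $\xi$ bounded. The homogeneous paramagnetic state has deficit $O(\zeta^2)$. A maximizer therefore has $\|f\|=O(\zeta)$, $Q[m]=O(\zeta^2)$ and $\phi=|A|=O(\zeta)$. If $\bar f$ is the average of $f$ off $A$, the energy identity reads

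$$\nabla e\cdot\bar f=-(x-L\phi)+O(\zeta^{3/2}).\tag{25}$$

The convex envelope of $W$ on $\{|m|\le m_*/2\}$ coincides with $W$ near $p^P$. Jensen's inequality then gives $\int W\ge(\nabla e\cdot\bar f)^2/(2C)-O(\zeta^3)$. With (22)–(25), the deficit is at least $\Gamma(\phi)-O(\zeta^{5/2})$, where

$$\Gamma(\phi)=\frac{(x-L\phi)^2}{2C}+\nu\gamma P(\phi).$$

Conversely, put $p^F$ on an arc of length $\phi=O(\zeta)$. Off the arc, shift $p^P$ along $M^{-1}\nabla e$ until the energy equals $\epsilon$. This profile has deficit $\Gamma(\phi)+O(\zeta^{5/2})$. Since $\zeta^{5/2}=o(\nu^2)$, the droplet size of any maximizer minimizes $\Gamma$ up to $o(\nu^2)$.

With $\phi=\nu\psi$ we have

$$\Gamma=\frac{x^2}{2C}+\nu^2\psi\left[\frac{L^2\psi}{2C}+\gamma\ln\frac{\mathrm e}{2\psi}-\gamma\xi\right].$$

The bracket is smallest at $\psi_0=2\gamma C/L^2$, where it vanishes for $\xi=\xi_0=2-\ln(2\psi_0)$. So for $\xi<\xi_0$ the only minimizer is $\psi=0$. At $\xi_0$ the minimizers are $0$ and $\psi_0$. For $\xi$ slightly larger they lie near $\psi_0$.

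Next we compute the temperature. Since $U_n\ge0$, the functional $\mathcal H$ is concave. Linearizing it as in Sec. 3 gives a multiplier $\beta$, the inverse temperature of the maximizer, with

$$p_\sigma\propto\exp\left(-\beta\sigma^2+2\beta K\sigma\,Um\right).\tag{26}$$

The multiplier exists because $p$ is interior to the simplex on a set of positive measure. Evaluating $\beta=\ln(p_0/\sqrt{p_+p_-})$ at a point where $|f|=O(\zeta)$ gives $\beta-\beta_c=O(\zeta)$. Hence $p$ stays in a fixed compact subset of the open simplex.

Equation (26) is equivalent to

$$\nabla W(p)+(\beta-\beta_c)\nabla e(p)+2\beta K(m-Um)\nabla m=0 .$$

The last term integrates to zero over the ring, so $M\bar f=-(\beta-\beta_c)\nabla e+O(\zeta^{3/2})$. With (25),

$$\beta=\beta_c+\frac xC-\frac{L\nu\psi}C+o(\nu).\tag{27}$$

At fixed $\nu$, the set of pairs $(\xi,\beta)$ realized by symmetric decreasing maximizers is closed. Indeed, by (26) and the compactness of $U$, any sequence of such maximizers has a strongly convergent subsequence. Its limit is a maximizer because $s_\alpha$ is lower semicontinuous, as one sees by varying $q$.

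Consider a small interval around $\xi_0$. It is covered by two closed sets: the values of $\xi$ admitting a maximizer with $\beta-\beta_c-x/C\ge-\gamma\nu/L$, and those admitting one with the opposite inequality. By (27), the first set contains the left endpoint and the second contains the right endpoint. The two sets therefore intersect.

Let the interval shrink slowly as $\nu\to0$. At a common point there are two maximizers, with $\psi=o(1)$ and $\psi=\psi_0+o(1)$. By (27) their inverse temperatures differ by $L\nu\psi_0/C+o(\nu)$, which is (20). The constant $C$ cancels, so the jump is asymptotically the same at both ends. This proves part (b).

## 8 Conclusions

The microcanonical phase diagram of the infinite range BEG model is exact for periodic systems with $U_{\max}\le30/31$. This includes its tricritical point, its negative specific heat and its temperature jumps. The statement concerns global entropy maxima and holds for all couplings, down to zero temperature. It covers, for instance, the $1/r$ interaction in three dimensions.

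The extension proposed in [1] is nevertheless false close to $\alpha=d$. In one dimension the homogeneous states lose to heterogeneous ones beyond a threshold lying between $0.98$ and $0.997$. The narrowness of this region is consistent with the numerical search reported in [1], which found no heterogeneous state. As $\alpha\to1$ the ensembles remain inequivalent, but their entropies differ only at order $1-\alpha$, and a droplet phase appears between two temperature jumps.

We have not determined the exact value of $\alpha_*$, and Results 2 and 3 are restricted to one dimension. The criterion of Sec. 3 involves only pairs of coexisting mean-field phases, so it should be useful for other models in which the ensembles disagree.

## References

1. J. Barré, D. Mukamel and S. Ruffo, *Ensemble inequivalence in mean-field models of magnetism*, Lecture Notes in Physics **602**, Springer (2002), arXiv:cond-mat/0209357; see also Phys. Rev. Lett. **87**, 030601 (2001).
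2. M. Blume, V. J. Emery and R. B. Griffiths, Phys. Rev. A **4**, 1071 (1971).
3. R. S. Ellis, P. T. Otto and H. Touchette, *Analysis of phase transitions in the mean-field Blume–Emery–Griffiths model*, Ann. Appl. Probab. **15**, 2203 (2005), arXiv:cond-mat/0409047.
4. V. V. Hovhannisyan, N. S. Ananikian, A. Campa and S. Ruffo, *Complete analysis of ensemble inequivalence in the Blume–Emery–Griffiths model*, arXiv:1708.01082.
5. T. Mori, *Analysis of the exactness of mean-field theory in long-range interacting systems*, arXiv:1004.3622; *Instability of the mean-field states and generalization of phase separation in long-range interacting systems*, arXiv:1106.4920.
6. T. Mori, *Microcanonical analysis of exactness of the mean-field theory in long-range interacting systems*, J. Stat. Phys. **147**, 1020 (2012), arXiv:1111.1046.
7. J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, J. Stat. Phys. **119**, 677 (2005).
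8. A. Baernstein II and B. A. Taylor, Duke Math. J. **43**, 245 (1976); R. Friedberg and J. M. Luttinger, Arch. Rational Mech. Anal. **61**, 35 (1976).
9. L. De Luca, M. Novaga and M. Ponsiglione, *The 0-fractional perimeter between fractional perimeters and Riesz potentials*, arXiv:1906.06303.
10. M. Biskup, L. Chayes and R. Kotecký, *On the formation/dissolution of equilibrium droplets*, Europhys. Lett. **60**, 21 (2002).
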